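\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sp}{\mathcal{S}_\theta}
\newcommand{\Tk}{\mathcal{T}_\kappa}
\newcommand{\En}{\mathcal{E}}
\newcommand{\DN}{\mathscr{E}_N}
\newcommand{\Lg}{\mathscr{L}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\qss}{\mathbf{q}_{\mathrm{ss}}}
\newcommand{\qini}{\mathbf{q}^{\mathrm{ini}}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

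\title[A short proof of the fluctuations of the boundary-driven EPE]{A short proof of the non-equilibrium fluctuations of the boundary-driven exclusion process with energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Da Cunha proved that the particle and energy fluctuations of the boundary-driven exclusion process with energy converge to a generalized Ornstein--Uhlenbeck process. We give a shorter, self-contained proof of this theorem, under the same hypotheses and in all boundary regimes. The main point is that the variance estimate used for tightness also determines the densities in blocks of microscopic size. As a result, the proof needs no two-blocks estimate, no quantitative spectral gap and no prior hydrodynamic limit. The same tools identify the stationary fluctuations of the total mass and energy in the Neumann regime, which had been left open.
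\end{abstract}

\maketitle

\section{Introduction}

A lattice gas placed between two different reservoirs carries a current, and its stationary state is correlated over macroscopic distances \cite{Spohn}. These correlations are visible in the central limit theorem for the conserved quantities. They also make that theorem hard to prove, since the law of the system is not a product measure, even at large times.

\medskip

For the symmetric simple exclusion process with reservoirs slowed by a factor $N^{-\theta}$, the hydrodynamic limit was obtained in \cite{BMNS}. The fluctuations were derived in \cite{LMO} for $\theta=0$, in \cite{FGN} for $\theta=1$, and in \cite{GJMN} for the remaining $\theta\ge0$. A two-species version is treated in \cite{CL}. All these fluctuation results rest on bounds for two-point correlation functions. On the torus, relative entropy methods now cover speed-change gradient exclusion processes \cite{LS}, for initial laws close in entropy to a smooth local equilibrium.

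\medskip

The exclusion process with energy (EPE) of Da Cunha and Sasada \cite{DCS} conserves both particles and energy, and its correlation equations are not closed. Da Cunha \cite{DC} obtained its boundary-driven fluctuations by propagating a variance estimate in place of correlation bounds. To identify the noise, he proves a local equilibrium property through one-block and two-blocks estimates. That argument uses an inhomogeneous reference measure, a moving particle-energy lemma, and the spectral gap and equivalence of ensembles of \cite{DCS}. It also uses the hydrodynamic limit, which is stated there without proof. We know of no other proof of his theorem.

\medskip

Our proof rests on three observations.
\begin{enumerate}
\item The variance estimate holds for every vector on the lattice, including the indicator of $k$ consecutive sites. The densities in such a block are therefore within $O(k^{-1/2})$ of their means, uniformly in $N$. This replaces the two-blocks estimate.
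\item Only blocks of fixed size are then left, so irreducibility can replace the spectral gap. A homogeneous reference measure also suffices, because we need a replacement at a single site only when the reservoirs are slow.
\item One deterministic bound compares the discrete and continuous Laplacians in the dual of the energy norm. It gives both the uniform convergence of the mean profile and the vanishing of the boundary terms, for every $\theta$.
\end{enumerate}

Several ingredients come from earlier work. The variance estimate and its proof are those of \cite[Proposition 5.1]{DC}, and the semigroup representation behind it appears in \cite{Nagy,Fag}. We also follow \cite{DC} in applying Kolmogorov's criterion to the boundary terms, but we estimate them with the resolvent method of Kipnis and Varadhan \cite{KV}. The one-block estimate is due to Guo, Papanicolaou and Varadhan \cite{GPV}; see \cite{KL} for its Feynman--Kac form and \cite{JLS} for a single-site version. The martingale problem is that of Holley and Stroock \cite{HS}. Everything specific to the EPE is proved below. Beyond textbook facts, we quote only the tightness criteria of Kolmogorov and Mitoma and the martingale central limit theorem.

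\subsection*{Outline of the paper}
Sections \ref{sec:model} and \ref{sec:results} contain the model and the statements. Section \ref{sec:dynkin} gathers the linear estimates. Tightness is proved in Section \ref{sec:tight} and the limit is identified in Section \ref{sec:ident}, using a local equilibrium property whose proof is in Section \ref{sec:LE}. Section \ref{sec:stat} is an application to the stationary state and plays no part in the proof of the main theorem.

\subsection*{General notations}
\begin{itemize}
\item Vectors are columns, $\dagger$ denotes transposition, and $\mathbf e=(0,1)^\dagger$.
\item For $F,H$ defined on $\Lambda_N=\{1,\dots,N-1\}$, we set $\langle F,H\rangle_N=N^{-1}\sum_xF(x)^\dagger H(x)$ and $\|H\|_N^2=\langle H,H\rangle_N$. A function $G$ on $[0,1]$ is identified with $(G(x/N))_{x\in\Lambda_N}$.
\item Constants $C$ may depend on the parameters of the model, on the constant in \eqref{H2}, on the time horizon $T$ and on the fixed functions $G$ and $f$. They never depend on $N$.
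\end{itemize}

\section{Definition of the model}\label{sec:model}

\subsection{Bulk dynamics}
Fix an integer $\kappa\ge2$ and put $D=\kappa-1$. A configuration is an element $\eta$ of $\Omega_N=\{0,\dots,\kappa\}^{\Lambda_N}$. The site $x$ is empty if $\eta_x=0$, and otherwise holds one particle of energy $\eta_x$. We write $\xi_x=\ind_{\{\eta_x\ge1\}}$ and $\Q_x=(\xi_x,\eta_x)^\dagger$. This vector lies in the triangle
\[
\Tk=\{\q=(\rho,\En)^\dagger:\ 0\le\rho\le1,\ \rho\le\En\le\kappa\rho\}.
\]
The generator $\Lg_{x,x+1}$ of the bond $\{x,x+1\}\subset\Lambda_N$ has the following transitions.
\begin{itemize}
\item If exactly one of the two sites is occupied, their values are exchanged at rate $D$.
\item If both are occupied then, for each ordering $(y,z)$ of the two sites, one unit of energy passes from $y$ to $z$ at rate $(\eta_y-1)(\kappa-\eta_z)$.
\end{itemize}

For $\q\in\Tk$, let $\nu_\q$ be the following law on $\{0,\dots,\kappa\}$. The site is occupied with probability $\rho$. A particle has $D$ \emph{slots}, filled independently with probability $(\En-\rho)/(D\rho)$, and its energy is one plus the number of filled slots. Under $\nu_\q$ the mean of $\Q_x$ is $\q$. The map $\q\mapsto\nu_\q$ is continuous on $\Tk$, including at the origin, where $\nu_\q=\delta_0$. The binomial weights satisfy
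\[
\nu_\q(i)\nu_\q(j)\,(i-1)(\kappa-j)=\nu_\q(i-1)\nu_\q(j+1)\,j(\kappa-i+1),\qquad 2\le i\le\kappa,\quad 1\le j<\kappa,
\]
so $\nu_\q^{\otimes\Lambda_N}$ is reversible for each $\Lg_{x,x+1}$.

\subsection{Boundary dynamics}
Fix $\q_\ell=(\rho_\ell,\En_\ell)^\dagger$ and $\q_r=(\rho_r,\En_r)^\dagger$ in $\Tk$. The generator $\Lg_\ell$ acts on site $1$ only.
\begin{itemize}
\item If the site is empty, it takes the value $j\ge1$ at rate $D\nu_{\q_\ell}(j)$.
\item If it is occupied, it is emptied at rate $D(1-\rho_\ell)$. It gains one unit of energy at rate $(\En_\ell-\rho_\ell)(\kappa-\eta_1)$ and loses one at rate $(\kappa\rho_\ell-\En_\ell)(\eta_1-1)$.
\end{itemize}
The generator $\Lg_r$ acts in the same way on site $N-1$, with parameter $\q_r$. For $\theta\ge0$, set
\[
\Lg_N=\sum_{x=1}^{N-2}\Lg_{x,x+1}+N^{-\theta}(\Lg_\ell+\Lg_r).
\]
We let $\eta(t)$ be the Markov process with generator $N^2\Lg_N$ and initial law $\mu^N$, and write $\E$ for its expectation. Expanding the rates gives
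\begin{equation}\label{eq:linear}
\begin{gathered}
\Lg_{x,x+1}\Q_x=-\Lg_{x,x+1}\Q_{x+1}=D(\Q_{x+1}-\Q_x),\\
\Lg_\ell\Q_1=D(\q_\ell-\Q_1),\qquad \Lg_r\Q_{N-1}=D(\q_r-\Q_{N-1}).
\end{gathered}
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Hydrodynamic profile}
Let $\Sp$ be the space of smooth $G:[0,1]\to\R^2$ such that $G$ and all its derivatives of even order satisfy
\begin{equation}\label{eq:bc}
\begin{cases}
G(0)=G(1)=0&\text{if }\theta<1,\\
G'(0)=G(0),\quad G'(1)=-G(1)&\text{if }\theta=1,\\
G'(0)=G'(1)=0&\text{if }\theta>1.
\end{cases}
\end{equation}
With the seminorms $\|\partial_u^jG\|_\infty$ it is a separable nuclear Fr\'echet space, whose dual we denote by $\Sp'$. The operator $D\partial_u^2$ with the conditions \eqref{eq:bc} has an orthonormal basis of trigonometric eigenfunctions in $L^2$, and these belong to $\Sp$. Let $T_t$ be its semigroup. The eigenfunction expansion shows that $T_tL^2\subset\Sp$ for $t>0$, and that $t\mapsto T_tG$ is a $C^1$ curve in $\Sp$ when $G\in\Sp$.

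Given a measurable $\qini:[0,1]\to\Tk$, put
\[
\q_t=\qss+T_t(\qini-\qss),\qquad
\qss(u)=\q_\ell+(\q_r-\q_\ell)\times
\begin{cases}u&\text{if }\theta<1,\\ (1+u)/3&\text{if }\theta=1,\\ 1/2&\text{if }\theta>1.\end{cases}
\]
This is the solution of the hydrodynamic equation of \cite{DC}, namely $\partial_t\q_t=D\partial_u^2\q_t$ with initial value $\qini$ and with the Dirichlet, Robin or Neumann conditions imposed by the reservoirs.

\subsection{Non-equilibrium dynamical fluctuations}
Let $\mathbf m_t^N(x)=\E[\Q_x(t)]$. For $H:\Lambda_N\to\R^2$, the fluctuation field is
\[
\Y_t^N(H)=\frac1{\sqrt N}\sum_{x\in\Lambda_N}H(x)^\dagger\big(\Q_x(t)-\mathbf m_t^N(x)\big).
\]
The two hypotheses on $\mu^N$ are
\begin{gather}
\langle G,\Q(0)\rangle_N\longrightarrow\int_0^1G^\dagger\qini\,\dd u\quad\text{in probability, for every continuous }G,\tag{H1}\label{H1}\\
\E\big[\Y_0^N(G)^2\big]\le C_0\|G\|_N^2\quad\text{for all $N$ and all }G\in\Sp.\tag{H2}\label{H2}
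\end{gather}
Every $H:\Lambda_N\to\R^2$ is the restriction of a smooth function with compact support in $(0,1)$. Hence \eqref{H2} holds for all such $H$.

Let $S(\q)=\nu_\q(\Q_x\Q_x^\dagger)$. The compressibility matrix is $\chi(\q)=S(\q)-\q\q^\dagger$. The left boundary matrix is
\[
\Sigma_\ell(\q)=D(1-\rho_\ell)S(\q)+D(1-\rho)S(\q_\ell)+\big[(\En_\ell-\rho_\ell)(\kappa\rho-\En)+(\kappa\rho_\ell-\En_\ell)(\En-\rho)\big]\mathbf e\mathbf e^\dagger,
\]
and $\Sigma_r$ is defined likewise from $\q_r$. For $G\in\Sp$, set
\begin{multline*}
\|\nabla G\|_{\theta,\q_t}^2=2D\int_0^1G'(u)^\dagger\chi(\q_t(u))G'(u)\,\dd u\\
+\ind_{\{\theta=1\}}\Big\{G(0)^\dagger\Sigma_\ell(\q_t(0))G(0)+G(1)^\dagger\Sigma_r(\q_t(1))G(1)\Big\}.
\end{multline*}
By \eqref{eq:bc}, one may equally write $G'$ for $G$ in the boundary terms, as is done in \cite{DC}. A continuous $\Sp'$-valued process $\Y$ solves the \emph{Ornstein--Uhlenbeck martingale problem} if, for each $G\in\Sp$,
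\begin{equation}\label{eq:M}
M_t(G)=\Y_t(G)-\Y_0(G)-D\int_0^t\Y_s(G'')\,\dd s
\end{equation}
is a martingale in the filtration of $\Y$, with quadratic variation $\int_0^t\|\nabla G\|_{\theta,\q_s}^2\dd s$. This is the meaning given in \cite{DC} to the limiting stochastic heat equation.

\begin{theorem}[{Da Cunha \cite[Theorem 3.11]{DC}}]\label{thm:main}
Let $\theta\ge0$ and $T>0$. Suppose that \eqref{H1} and \eqref{H2} hold and that $\Y_0^N$ converges in law to $\Y_0$ in $\Sp'$. Then $\Y^N$ converges in law, in the Skorokhod space $\mathcal D([0,T],\Sp')$, to the unique (in law) solution $\Y$ of the Ornstein--Uhlenbeck martingale problem with initial value $\Y_0$. The martingale $M$ is centred, Gaussian and independent of $\Y_0$, and for $G\in\Sp$ and $t\le T$,
\begin{equation}\label{eq:mild}
\Y_t(G)=\Y_0(T_tG)+\int_0^t\dd M_s(T_{t-s}G).
\end{equation}
\end{theorem}

\subsection{Stationary fluctuations}
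Let $\mu_{\mathrm{ss}}^N$ be a stationary law. It is unique when $\q_\ell$ and $\q_r$ are interior points of $\Tk$, as assumed in \cite{DC}. Write $\bar\q=(\q_\ell+\q_r)/2$ and $\bar G=\int_0^1G\,\dd u$.

\begin{theorem}\label{thm:stat}
Under $\mu_{\mathrm{ss}}^N$, the field $\Y_0^N$ converges in law to a centred Gaussian field, whose value at $G\in\Sp$ has variance
\[
\int_0^\infty\|\nabla T_sG\|_{\theta,\qss}^2\,\dd s+\frac{\ind_{\{\theta>1\}}}{4D}\,\bar G^\dagger\big(\Sigma_\ell(\bar\q)+\Sigma_r(\bar\q)\big)\bar G .
\]
\end{theorem}

\begin{remark}
The integral is the variance found in \cite[Section 7.2]{DC}, where it is rewritten by integration by parts. The second term describes the total mass and energy for $\theta>1$. Their limit law was left undetermined in \cite[Theorem 3.17]{DC}.
\end{remark}

\section{Dynkin's martingale}\label{sec:dynkin}

Let $A$ be the symmetric operator
\[
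AH(x)=DN^2\sum_{y\in\Lambda_N,\,|y-x|=1}\big(H(y)-H(x)\big)-DN^{2-\theta}\ind_{\{x\in\{1,N-1\}\}}H(x).
\]
With $\nabla_NH(x)=N(H(x+1)-H(x))$, its energy is
\[
\DN(H)=-\langle H,AH\rangle_N=\frac DN\sum_{x=1}^{N-2}|\nabla_NH(x)|^2+DN^{1-\theta}\big(|H(1)|^2+|H(N-1)|^2\big),
\]
so $A$ is negative definite. Put $\|H\|_{1,N}^2=\|H\|_N^2+\DN(H)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sobolev}
|H(x)-H(y)|^2\le\frac{|x-y|}{N}\,\DN(H),\qquad\text{and hence}\qquad \|H\|_\infty\le C\|H\|_{1,N}.
\end{equation}

By \eqref{eq:linear}, we have $N^2\Lg_N\Q=A(\Q-\mathbf h^N)$, where
\[
\mathbf h^N(x)=\q_\ell+(\q_r-\q_\ell)\frac{x-1+N^\theta}{N-2+2N^\theta}.
\]
Note that $\max_x|\mathbf h^N(x)-\qss(x/N)|\to0$. Taking expectations, $\partial_t\mathbf m_t^N=A(\mathbf m_t^N-\mathbf h^N)$. Dynkin's formula then shows that
\begin{equation}\label{eq:dynkin}
M_t^N(H)=\Y_t^N(H)-\Y_0^N(H)-\int_0^t\Y_s^N(AH)\,\dd s
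\end{equation}
is a martingale. Its predictable quadratic variation is $\int_0^t\Gamma^N(\eta(s),H)\,\dd s$, with
\begin{multline}\label{eq:Gamma}
\Gamma^N(\eta,H)=\frac1N\sum_{x=1}^{N-2}\nabla_NH(x)^\dagger\,\Upsilon(\eta_x,\eta_{x+1})\,\nabla_NH(x)\\
+N^{1-\theta}\Big\{H(1)^\dagger B_\ell(\eta_1)H(1)+H(N-1)^\dagger B_r(\eta_{N-1})H(N-1)\Big\}.
\end{multline}
Here $\Upsilon$ is the sum, over the transitions of $\Lg_{x,x+1}$, of the rate times $JJ^\dagger$, where $J$ is the jump of $\Q_x$. The matrices $B_\ell$ and $B_r$ are defined in the same way from $\Lg_\ell$ and $\Lg_r$. All three are bounded, so
\begin{equation}\label{eq:GammaBound}
\Gamma^N(\eta,H)\le C\DN(H).
\end{equation}
Their equilibrium means are
\begin{equation}\label{eq:means}
\nu_\q^{\otimes2}(\Upsilon)=2D\chi(\q),\qquad\nu_\q(B_\ell)=\Sigma_\ell(\q),\qquad\nu_\q(B_r)=\Sigma_r(\q).
\end{equation}
For the first identity, let $v\in\R^2$ and $g=v^\dagger\Q_x$. Then $v^\dagger\Upsilon v=\Lg_{x,x+1}g^2-2g\Lg_{x,x+1}g$. By invariance and \eqref{eq:linear}, its mean is that of $2Dg(g-v^\dagger\Q_{x+1})$, which is $2Dv^\dagger\chi(\q)v$. For the other two, the three terms of $\Sigma_\ell$ or $\Sigma_r$ are the mean contributions of removal, injection and energy exchange.

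\begin{proposition}[Variance estimate]\label{prop:var}
For all $t\ge0$ and $H:\Lambda_N\to\R^2$, we have $\E[\Y_t^N(H)^2]\le C\|H\|_N^2$.
\end{proposition}

\begin{proof}
By Dynkin's formula, $s\mapsto\Y_s^N(e^{(t-s)A}H)$ is a martingale on $[0,t]$. By \eqref{eq:GammaBound}, its predictable quadratic variation at time $t$ is at most $C\int_0^t\DN(e^{sA}H)\,\dd s$. Since $2\DN(e^{sA}H)=-\partial_s\|e^{sA}H\|_N^2$, this gives
\begin{equation}\label{eq:varid}
\E\big[\Y_t^N(H)^2\big]\le\E\big[\Y_0^N(e^{tA}H)^2\big]+C\|H\|_N^2,
\end{equation}
with $C$ independent of $t$ and $\mu^N$. We conclude by \eqref{H2}, because $e^{tA}$ is a contraction.
\end{proof}

The next lemma contains all the information we need about the discretization at the boundary.

\begin{lemma}[Consistency]\label{lem:cons}
There is $\delta=\delta(\theta)\in(0,\frac14]$ such that, for $G\in\Sp$, the vector $F_N=AG-DG''$ satisfies
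\[
\|F_N\|_N^2\le CN\qquad\text{and}\qquad|\langle F_N,H\rangle_N|\le CN^{-\delta}\|H\|_{1,N}\quad\text{for all }H.
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $F_N(x)=O(N^{-2})$ for $2\le x\le N-2$, and
\[
N^{-1}F_N(1)=D\big[G'(0)-N^{1-\theta}G(1/N)\big]+O(N^{-1}).
\]
By \eqref{eq:bc}, this is $O(1)$ if $\theta<1$, $O(N^{-1})$ if $\theta=1$, and $O(N^{-1}+N^{1-\theta})$ if $\theta>1$. The same holds at $N-1$, and the first bound follows. For the second, it remains to bound $H$ at the two end sites. If $\theta<1$, the definition of $\DN$ bounds it by $N^{(\theta-1)/2}\|H\|_{1,N}$. If $\theta\ge1$, use \eqref{eq:sobolev}.
\end{proof}

\begin{proposition}[Mean profile]\label{prop:mean}
For each $t>0$, we have $\max_x|\mathbf m_t^N(x)-\q_t(x/N)|\to0$. In particular, $\q_t$ takes its values in $\Tk$.
\end{proposition}

\begin{proof}
Let $d_t=\mathbf m_t^N-\mathbf h^N=e^{tA}d_0$. Since $d_0$ is bounded and $\lambda e^{-2\lambda t}\le1/t$ for $\lambda\ge0$, the spectral theorem gives $\|d_t\|_{1,N}\le C(1+t^{-1/2})$. Let $G\in\Sp$ satisfy $DG''=-\lambda G$. By Lemma \ref{lem:cons},
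\[
\partial_t\langle d_t,G\rangle_N+\lambda\langle d_t,G\rangle_N=\langle d_t,F_N\rangle_N=O\big(N^{-\delta}(1+t^{-1/2})\big).
\]
Integrating this equation, and using \eqref{H1} with bounded convergence at time $0$, we get
\[
\langle d_t,G\rangle_N\longrightarrow e^{-\lambda t}\int_0^1G^\dagger(\qini-\qss)\,\dd u=\int_0^1G^\dagger(\q_t-\qss)\,\dd u .
\]
For fixed $t>0$, interpolate $x/N\mapsto d_t(x)$ linearly and extend it by constants near $0$ and $1$. These functions are bounded and equicontinuous by \eqref{eq:sobolev}. Each of their uniform limit points has the same eigenfunction coefficients as $\q_t-\qss$, and so equals it.
\end{proof}

\section{Tightness}\label{sec:tight}

Mitoma's criterion \cite{Mit} says that a sequence of processes in $\mathcal D([0,T],\Sp')$ is relatively compact in law if its evaluation at each $G\in\Sp$ is tight in $\mathcal D([0,T],\R)$. Fix $G\in\Sp$ and write \eqref{eq:dynkin} as
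\begin{equation}\label{eq:decomp}
\Y_t^N(G)=\Y_0^N(G)+D\int_0^t\Y_s^N(G'')\,\dd s+R_t^N+M_t^N(G),\qquad R_t^N=\int_0^t\Y_s^N(F_N)\,\dd s .
\end{equation}
The first term converges by assumption. We show that the other three are tight with continuous limit points, so that the same is true of the sum.

\subsection{Integral terms}
We use Kolmogorov's criterion \cite[Theorem 12.3]{Bil}: continuous processes $X^N$ with $X_0^N=0$ are tight in $C([0,T],\R)$ if $\E|X_t^N-X_s^N|^2\le C|t-s|^{1+\delta}$ for some $\delta>0$. By Proposition \ref{prop:var} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:crude}
\E\Big[\Big(\int_s^t\Y_r^N(H)\,\dd r\Big)^2\Big]\le C(t-s)^2\|H\|_N^2 .
\end{equation}
Taking $H=G''$ settles the second term of \eqref{eq:decomp}.

\begin{lemma}\label{lem:R}
We have $\sup_{t\le T}|R_t^N|\to0$ in probability.
\end{lemma}

\begin{proof}
Let $0\le s<t\le T$ and $h=t-s$. Put $H=(h^{-1}-A)^{-1}F_N$ and
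\[
\sigma^2=h^{-1}\|H\|_N^2+\DN(H)=\langle F_N,H\rangle_N .
\]
Since $h\le T$, Lemma \ref{lem:cons} gives $\sigma^2\le CN^{-\delta}\sigma$, that is, $\sigma\le CN^{-\delta}$. By \eqref{eq:dynkin},
\[
R_t^N-R_s^N=\frac1h\int_s^t\Y_r^N(H)\,\dd r-\Y_t^N(H)+\Y_s^N(H)+M_t^N(H)-M_s^N(H).
\]
Proposition \ref{prop:var} and \eqref{eq:GammaBound} therefore give
\[
\E|R_t^N-R_s^N|^2\le C\big(\|H\|_N^2+h\DN(H)\big)=Ch\sigma^2\le ChN^{-2\delta}.
\]
By \eqref{eq:crude} and Lemma \ref{lem:cons}, the same expectation is at most $Ch^2N$. Take the geometric mean of the two bounds with weights $1-\delta$ and $\delta$. As $\delta\le\frac14$, we obtain
\[
\E|R_t^N-R_s^N|^2\le Ch^{1+\delta}N^{-\delta(1-2\delta)}\le Ch^{1+\delta}N^{-\delta/2}.
\]
Thus $N^{\delta/4}R^N$ is tight in $C([0,T],\R)$, which proves the lemma.
\end{proof}

\subsection{Martingale term}
We use the following form of the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. Let $X^N$ be square-integrable $\R^d$-valued martingales starting at $0$, whose jumps are bounded by constants tending to $0$. Suppose that their predictable covariation matrices are continuous and converge in probability, for each $t$, to a deterministic continuous function $c(t)$. Then $X^N$ converges in law to the continuous centred Gaussian process with independent increments and covariance $c(t)$.

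The convergence of the covariations comes from the next result, proved in Section \ref{sec:LE}. For $f:\{0,\dots,\kappa\}^2\to\R$, write $f_x(\eta)=f(\eta_x,\eta_{x+1})$ and $\Psi_f(\q)=\nu_\q^{\otimes2}(f)$.

\begin{proposition}[Local equilibrium]\label{prop:LE}
Assume \eqref{H1} and \eqref{H2}. Let $a_x=a_x^N$, $1\le x\le N-2$, be real numbers such that
\begin{equation}\label{eq:weights}
\sup_N\sum_x|a_x|<\infty\qquad\text{and}\qquad(N^{-1}+N^{-\theta})\sum_xa_x^2\longrightarrow0 .
\end{equation}
Then, for every $f$ and every $t\le T$,
\[
\E\,\bigg|\int_0^t\sum_xa_x\Big\{f_x(\eta(s))-\Psi_f\big(\q_s(x/N)\big)\Big\}\,\dd s\bigg|\longrightarrow0 .
\]
\end{proposition}

Condition \eqref{eq:weights} allows weights of order $1/N$ for every $\theta\ge0$, and a unit mass at one site when $\theta>0$.

\begin{proposition}\label{prop:mart}
Let $G_1,\dots,G_d\in\Sp$. The pair $\big((\Y_0^N(G_i))_i,(M^N(G_i))_i\big)$ converges in law, and the two components of the limit are independent. The second is a continuous centred Gaussian process with independent increments. Its covariance is obtained by polarizing $G\mapsto\int_0^t\|\nabla G\|_{\theta,\q_s}^2\dd s$.
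\end{proposition}

\begin{proof}
We first show that, for $G\in\Sp$,
\begin{equation}\label{eq:QV}
\int_0^t\Gamma^N(\eta(s),G)\,\dd s\longrightarrow\int_0^t\|\nabla G\|_{\theta,\q_s}^2\,\dd s\qquad\text{in }L^1 .
\end{equation}
In the bulk term of \eqref{eq:Gamma}, apply Proposition \ref{prop:LE} to each entry of $\Upsilon$; the weights are $O(1/N)$. The boundary term is $O(N^{-1-\theta})$ if $\theta<1$, because $G$ vanishes at $0$ and $1$. It is $O(N^{1-\theta})$ if $\theta>1$. If $\theta=1$, apply Proposition \ref{prop:LE} to the entries of $B_\ell$ and $B_r$, with a unit mass at $x=1$ and at $x=N-2$ respectively. Now \eqref{eq:QV} follows from \eqref{eq:means}, the continuity of $\q_s$ for $s>0$, and dominated convergence in $s$.

The jumps of $M^N(G)$ are $O(N^{-1/2})$. By polarization of \eqref{eq:QV}, the martingale central limit theorem applies to $(M^N(G_i))_i$.

For independence, take a continuous $\phi:\R^d\to[1,2]$ and reweight the law of the process by the density proportional to $\phi((\Y_0^N(G_i))_i)$. This density is at most $2$ and depends only on $\eta(0)$. Under the new law, the $M^N(G_i)$ are therefore still martingales with the same covariations, and \eqref{eq:QV} still holds. So their limit law does not depend on $\phi$. Together with the convergence of $\Y_0^N$, this gives joint convergence to the product law.
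\end{proof}

\section{Identification of limit points}\label{sec:ident}

Let $\Y$ be a limit point of $\Y^N$. By Section \ref{sec:tight}, each $\Y(G)$ is almost surely continuous. Since $\Sp$ is separable, $\Y$ has continuous paths. Define $M$ by \eqref{eq:M}. By \eqref{eq:decomp}, Lemma \ref{lem:R} and the continuous mapping theorem, $(\Y_0(G_i),M(G_i))_i$ has the limit law of Proposition \ref{prop:mart}. Hence $M$ is a centred Gaussian process with independent increments and the required variance, and it is independent of $\Y_0$.

\medskip

The rest is a pathwise computation. Fix $t\le T$ and $G\in\Sp$, and let $G_s=T_{t-s}G$, so that $\partial_sG_s=-DG_s''$. By the Banach--Steinhaus theorem, the functionals $(\Y_s)_{s\le T}$ are equicontinuous on $\Sp$. We may thus apply the product rule to \eqref{eq:M}:
\[
\partial_s\big[(\Y_s-M_s)(G_s)\big]=D\Y_s(G_s'')-D(\Y_s-M_s)(G_s'')=-M_s(\partial_sG_s).
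\]
Integration over $[0,t]$ yields
\begin{equation}\label{eq:duhamel}
\Y_t(G)=\Y_0(T_tG)+M_t(G)-\int_0^tM_s(\partial_sG_s)\,\dd s .
\end{equation}
The last two terms form the Wiener integral $\int_0^t\dd M_s(G_s)$, integrated by parts. This proves \eqref{eq:mild}.

Formula \eqref{eq:duhamel} expresses $\Y_t$ in terms of $\Y_0$ and $(M_s)_{s\le t}$. It follows that $M$ is a martingale in the filtration of $\Y$, so $\Y$ solves the martingale problem. It also follows that all limit points have the same law, so the whole sequence converges.

Finally, consider any solution of the martingale problem. By It\^o's formula,
\[
\exp\Big(\mathrm iM_t(G)+\frac12\int_0^t\|\nabla G\|_{\theta,\q_s}^2\,\dd s\Big)
\]
is a martingale for each $G$. So every increment of $M$ is Gaussian, with the prescribed covariance, and independent of the past of $\Y$. This determines the joint law of $(\Y_0,M)$, and then \eqref{eq:duhamel} determines the law of $\Y$. Theorem \ref{thm:main} is proved. \qed

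\section{The stationary picture}\label{sec:stat}

We now prove Theorem \ref{thm:stat}. Take $\mu^N=\mu_{\mathrm{ss}}^N$. Since $A$ is invertible, $\mathbf m_t^N=\mathbf h^N$.

\subsection{Reduction to constant test functions}
We begin as in \cite[Section 7]{DC}. Letting $t\to\infty$ in \eqref{eq:varid} at fixed $N$ gives \eqref{H2}. Chebyshev's inequality then gives \eqref{H1} with $\qini=\qss$. Mitoma's criterion, applied to constant paths, shows that $(\Y_0^N)$ is relatively compact in law. Let $\Y_0$ be a limit point. By Fatou's lemma, $\E[\Y_0(G)^2]\le C\|G\|_{L^2}^2$.

Apply Theorem \ref{thm:main} along the corresponding subsequence. By stationarity, $\Y_0(G)$ has the law of $\Y_0(T_tG)$ plus an independent centred Gaussian variable of variance $\int_0^t\|\nabla T_sG\|_{\theta,\qss}^2\dd s$. As $t\to\infty$, $T_tG$ tends in $L^2$ to $0$ if $\theta\le1$ and to $\bar G$ if $\theta>1$. This proves the theorem for $\theta\le1$. For $\theta>1$, it remains to find the law of $\Y_0(v)$ for a constant $v\in\R^2$.

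\subsection{Total mass and energy}
Let $\theta>1$ and $\varepsilon=N^{1-\theta}$. As for simple exclusion \cite{Tsu,LV}, the totals evolve on the longer time scale $1/\varepsilon$. Let $\lambda$ be the smallest eigenvalue of $-A$, and let $\varphi$ be a scalar eigenvector with $\|\varphi\|_N=1$ and $\sum_x\varphi(x)\ge0$. Comparison with a constant vector gives
\[
\lambda=\DN(\varphi)\le(2D+o(1))\varepsilon .
\]
By \eqref{eq:sobolev}, $\varphi\to1$ uniformly. The boundary part of $\DN(\varphi)$ is then $(2D+o(1))\varepsilon$. Hence $\lambda/\varepsilon\to2D$ and the bulk part is $o(\varepsilon)$. Consequently, uniformly in $\eta$,
\[
\Gamma^N(\eta,\varphi v)=\varepsilon\,v^\dagger\big(B_\ell(\eta_1)+B_r(\eta_{N-1})\big)v+o(\varepsilon).
\]

Put $X_t^N=M_{t/\varepsilon}^N(\varphi v)$ and $c=v^\dagger(\Sigma_\ell(\bar\q)+\Sigma_r(\bar\q))v$. Cut $[0,t/\varepsilon]$ into unit intervals and one shorter remainder. On each unit interval, stationarity and Proposition \ref{prop:LE} show that the integral of $v^\dagger(B_\ell+B_r)v$ differs from $c$ by the same $o(1)$ in $L^1$. So $\langle X^N\rangle_t\to ct$ in $L^1$, and $X^N$ converges to a Brownian motion of variance $ct$. Since $A\varphi=-\lambda\varphi$, solving \eqref{eq:dynkin} gives
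\[
\Y_{t/\varepsilon}^N(\varphi v)=e^{-\lambda t/\varepsilon}\,\Y_0^N(\varphi v)+X_t^N-\frac\lambda\varepsilon\int_0^te^{-\lambda(t-s)/\varepsilon}X_s^N\,\dd s .
\]
By stationarity and \eqref{H2}, the left side converges in law to $\Y_0(v)$. The first term on the right has $L^2$ norm at most $Ce^{-2Dt}+o(1)$. The sum of the other two converges to a centred Gaussian variable of variance $c(1-e^{-4Dt})/(4D)$. Letting $t\to\infty$, we find that $\Y_0(v)$ is centred Gaussian with variance $c/(4D)$. \qed

\section{Local equilibrium property}\label{sec:LE}

It remains to prove Proposition \ref{prop:LE}. Fix an integer $k\ge2$ and take $N>k$. For each $x\le N-2$, choose an interval $I_x\subset\Lambda_N$ of $k$ sites containing $x$ and $x+1$. Let $\Q_x^k$ be the average of $\Q$ over $I_x$.

Fix an interior point $\q_*$ of $\Tk$ and put $\nu=\nu_{\q_*}^{\otimes\Lambda_N}$. Let $\Pi_x$ be the conditional expectation under $\nu$, given $\Q_x^k$ and the configuration outside $I_x$. We treat in turn the three terms of
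\begin{equation}\label{eq:three}
f_x-\Psi_f(\q_s(x/N))=\big[f_x-\Pi_xf_x\big]+\big[\Pi_xf_x-\Psi_f(\Q_x^k)\big]+\big[\Psi_f(\Q_x^k)-\Psi_f(\q_s(x/N))\big].
\end{equation}
In this section, constants that depend on $k$ are written $C_k$.

\subsection{One-block estimate}

\begin{lemma}\label{lem:oneblock}
Let $V=\sum_xa_x(f_x-\Pi_xf_x)$ and $|a|^2=\sum_xa_x^2$. For any initial law and any $t\le T$,
\[
\E\,\Big|\int_0^tV(\eta(s))\,\dd s\Big|\le C_k\,|a|\,(N^{-1}+N^{-\theta})^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\nu)$ and $\mathfrak D(w)=-\sum_y\nu(w\Lg_{y,y+1}w)$. Each term $-\nu(w\Lg_{y,y+1}w)$ is non-negative by reversibility.

The bulk dynamics inside an interval is irreducible once the number of particles and the energy are fixed. Indeed, move particles and energy to the left as long as possible. Each move decreases $\sum_yy\eta_y$, so the procedure stops. It stops at a configuration of the form $(\kappa,\dots,\kappa,j,1,\dots,1,0,\dots,0)$, which the two totals determine, and every move can be reversed.

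A finite irreducible reversible chain satisfies a Poincar\'e inequality, and for fixed $k$ only finitely many such chains occur. Thus
\[
\|w-\Pi_xw\|^2\le-C_k\sum_{\{y,y+1\}\subset I_x}\nu(w\Lg_{y,y+1}w).
\]
Each bond lies in at most $2k$ of the intervals $I_x$, so $\sum_x\|w-\Pi_xw\|^2\le C_k\mathfrak D(w)$. Since $f_x-\Pi_xf_x$ is orthogonal to $(\Pi_xw)^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:static}
|\nu(Vw^2)|=\Big|\sum_xa_x\,\nu\big((f_x-\Pi_xf_x)(w+\Pi_xw)(w-\Pi_xw)\big)\Big|\le C_k|a|\,\|w\|\,\mathfrak D(w)^{1/2}.
\end{equation}

Let $X=\int_0^tV(\eta(s))\,\dd s$. For $\gamma\in\R$, let $w_t(\eta)$ be the expectation of $e^{\gamma X}$ for the process started at $\eta$. By the Feynman--Kac formula, $\partial_tw_t=(N^2\Lg_N+\gamma V)w_t$ and $w_0=1$. Each of $\Lg_\ell$ and $\Lg_r$ acts on a single coordinate, so its norm on $L^2(\nu)$ is bounded uniformly in $N$. Using \eqref{eq:static},
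\begin{align*}
\tfrac12\partial_t\|w_t\|^2&\le-N^2\mathfrak D(w_t)+CN^{2-\theta}\|w_t\|^2+C_k|\gamma||a|\,\|w_t\|\,\mathfrak D(w_t)^{1/2}\\
&\le C_k\big(N^{2-\theta}+\gamma^2|a|^2N^{-2}\big)\|w_t\|^2 .
\end{align*}
Also $w_t(\eta)\le\nu(\eta)^{-1/2}\|w_t\|\le e^{CN}\|w_t\|$ for every $\eta$. For $\gamma>0$, the inequalities of Jensen and Gronwall now give
\[
\gamma\,\E|X|\le\log\big(\E e^{\gamma X}+\E e^{-\gamma X}\big)\le C_k\big(N+N^{2-\theta}+\gamma^2|a|^2N^{-2}\big).
\]
We may assume $a\ne0$. The choice $\gamma=N(N+N^{2-\theta})^{1/2}/|a|$ proves the lemma.
\end{proof}

\subsection{Equivalence of ensembles}

\begin{lemma}\label{lem:urn}
For all $x$ and $\eta$, we have $|\Pi_xf_x-\Psi_f(\Q_x^k)|\le2(1+4D)\|f\|_\infty/k$.
\end{lemma}

\begin{proof}
Suppose that $I_x$ contains $n$ particles and $m$ filled slots, so that $\Q_x^k=(n/k,(n+m)/k)^\dagger$. The case $n=0$ is trivial. Under the conditioned measure, the particles occupy a uniform $n$-subset of $I_x$, and the filled slots form a uniform $m$-subset of their $Dn$ slots.

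We can therefore sample $(\eta_x,\eta_{x+1})$ in two stages. First draw twice, without replacement, from $k$ sites of which $n$ are occupied. Then, for each occupied site obtained, draw $D$ times without replacement from the $Dn$ slots. If all draws are made with replacement instead, the law obtained is exactly $\nu_\q^{\otimes2}$ with $\q=\Q_x^k$.

Sequences of $j$ draws from $M$ objects, with and without replacement, can be coupled so that they differ with probability at most $\binom j2/M$. So the first stages differ with probability at most $1/k$. A second stage takes place with probability at most $2n/k$, and its two versions then differ with probability at most $\binom{2D}2/(Dn)\le2D/n$. The total variation distance is thus at most $(1+4D)/k$.
\end{proof}

\subsection{Block averages}
The last term of \eqref{eq:three} is where the variance estimate replaces the two-blocks estimate. Apply Proposition \ref{prop:var} to $H=\sqrt N\,k^{-1}\ind_{I_x}v$, where $v$ is a unit vector. Since $\|H\|_N^2=1/k$, we get
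\[
\E\big|\Q_x^k(s)-\E\Q_x^k(s)\big|^2\le C/k .
\]
By Proposition \ref{prop:mean} and the continuity of $\q_s$, it follows that for every $s>0$,
\[
\limsup_{N\to\infty}\ \max_x\ \E\big|\Q_x^k(s)-\q_s(x/N)\big|\le Ck^{-1/2}.
\]
The function $\Psi_f$ is continuous on the compact set $\Tk$. So for every $\alpha>0$ there is $K_\alpha$ such that $|\Psi_f(\q)-\Psi_f(\tilde\q)|\le\alpha+K_\alpha|\q-\tilde\q|$ on $\Tk$.

Now multiply \eqref{eq:three} by $a_x$, sum over $x$ and integrate in time. By Lemma \ref{lem:oneblock} and \eqref{eq:weights}, the first term contributes $o(1)$. By Lemma \ref{lem:urn}, the second contributes at most $C/k$. For the third, use the two preceding bounds and Fatou's lemma for bounded functions of $s$. The upper limit of the expectation in Proposition \ref{prop:LE} is therefore at most
\[
C\big(k^{-1}+\alpha+K_\alpha k^{-1/2}\big).
\]
Letting $k\to\infty$ and then $\alpha\to0$ completes the proof. \qed

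\end{document}
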